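\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\bar{x}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Matroid Prophet Secretary via Paced Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the i.i.d.\ matroid prophet secretary problem, the elements of a matroid arrive in random order, with weights drawn independently from one known distribution. An online algorithm selects an independent set and is compared with the expected weight of the best one. In rank one, the optimal ratio is the Hill--Kertz constant $\beta\approx0.7454$. For general matroids the best known ratio is $0.6767$, and it has been open whether $\beta$ is attainable.

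We show that $\beta$ is the optimal ratio over all matroids and all distributions under Poisson arrivals. When every element arrives exactly once, we attain $\beta$ for every distribution if the matroid has eleven disjoint bases, and for every matroid if a weight is zero with probability at least $2/3$. All three bounds are tight, and they come from one threshold algorithm that sees only the quantiles of the weights. Its potential function is the rank of a \emph{paced sample}, a random set in which elements are sampled faster as they become more likely to be spanned. We bound the cost of an acceptance by applying a decision-tree inequality for Boolean functions to the greedy algorithm.
\end{abstract}

\section{Introduction}

The \emph{secretary problem} asks for the best of $n$ candidates who are seen in random order and must be hired or dismissed on the spot. The optimal success probability tends to $1/e$~\cite{lindley,dynkin}. More is possible when the values are independent draws from a known distribution. The optimal stopping rule then earns at least a fraction $\beta\approx0.7454$ of the expected maximum, and no larger constant works for all $n$~\cite{hill-kertz,kertz,correa}. This number is the \emph{Hill--Kertz constant}.

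Babaioff et al.~\cite{bikk} asked how much is lost when the hired candidates must form an independent set of a matroid. For nearly two decades, constant ratios were found one class at a time. For instance, the labeling schemes of B\'erczi, Livanos, Soto, and Verdugo~\cite{labeling} gave $1-\ln 2$ for laminar matroids and more than $1/4$ for graphic matroids. It is now known that nothing is lost: every matroid admits the ratio $1/e$~\cite{huang,rankone}. The ratio $1/2$ of the adversarial-order prophet inequality also extends to every matroid~\cite{kw}. For the third classical constant, $\beta$, the question has remained open. Esfandiari and Hajiaghayi~\cite{eh} recently obtained $0.6767$ for i.i.d.\ weights in random order, and left open whether the rank-one guarantee holds on every matroid.

\subsection{Our Contributions and Techniques}

We develop a potential function for arbitrary matroids that loses nothing in rank one. With it, we answer the question above affirmatively under Poisson arrivals, and in two broad cases of the model in which each element arrives once.

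\paragraph{The Paced Sample Framework.}
The usual way to value the remaining capacity is to take the optimum of a fresh sample in the contracted matroid~\cite{kw,ehks}. We change the sample. We build it from heavy weights to light ones, and we let each element enter its greedy basis at a prescribed pace for as long as the supply of that element allows. An element that is likely to be spanned is therefore sampled at a higher rate. The pace decreases over time according to Kertz's differential equation.

The main step is to show that the accepted elements pay for the drop in this potential. We apply the inequality of O'Donnell, Saks, Schramm, and Servedio~\cite{osss} to the greedy algorithm, viewed as a decision tree. This bounds the probability that an element is spanned by the probabilities that it becomes parallel to other elements. An individual element may still fail to pay for itself. However, being parallel is a symmetric relation, so the deficits cancel in pairs. The framework is presented in Section~\ref{sec:framework}.

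\paragraph{The Top Quantiles.}
For every matroid, we give an algorithm that does not depend on the distribution and has the following guarantee. For all $x\le1/3$ simultaneously, it accepts in expectation at least $\beta$ times as many elements from the top $x$-fraction of the distribution as the offline optimum does, up to an arbitrarily small additive error (Theorem~\ref{thm:top} in Section~\ref{sec:top}).

\paragraph{Tight Prophet Inequalities.}
We deduce that the optimal competitive ratio is exactly $\beta$ in each of the following settings (Theorem~\ref{thm:main} in Section~\ref{sec:prophet}):
\begin{itemize}[itemsep=0pt]
\item all matroids and all distributions, when copies of each element arrive according to a Poisson process with an arbitrary rate;
\item all matroids of any size, when each element arrives once and weights are zero with probability at least $2/3$;
\item all distributions, when each element arrives once and the matroid has eleven disjoint bases.
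\end{itemize}
One case is not settled here: each element arrives once, there are fewer than eleven disjoint bases, and weights are positive with probability more than $1/3$. We discuss it in Section~\ref{sec:remaining}. We make no claims about running time.

\subsection{Related Work}

Singla~\cite{singla} proved the matroid secretary conjecture. The optimal ratio $1/e$ was then obtained for linear matroids in~\cite{linear,abhm} and for all matroids by Huang~\cite{huang}; see~\cite{rankone} for a unified account. The labeling schemes of~\cite{labeling} relate the improving elements of a matroid to independent rank-one record processes. We share the aim of recovering a rank-one calculation inside a matroid, but our method is different.

\medskip\noindent{\it I.I.D.\ Prophet Inequalities.}
Hill and Kertz~\cite{hill-kertz} characterized the worst case for each $n$, and Kertz~\cite{kertz} identified the limit $\beta$. Correa et al.~\cite{correa} attained $\beta$ for every $n$ with thresholds on quantiles, and our time schedule comes from the differential equation in these works. Uniform matroids are treated in~\cite{jmz,bpv}.

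\medskip\noindent{\it Matroids in Random Order.}
Ehsani et al.~\cite{ehks} proved the ratio $1-1/e$ for independent, not necessarily identical, distributions. Lee and Singla~\cite{lee-singla} obtained the same ratio against the ex-ante relaxation, where it is optimal. The closest work to ours is~\cite{eh}, which also studies the limits of comparing each arrival with the one-step drop in the prophet's value. For non-identical distributions, $\beta$ is unattainable even in rank one~\cite{csz}.

\medskip\noindent{\it Tools.}
Scaling a selection probability by the inverse of an availability probability is a familiar device in contention resolution; see, e.g.,~\cite{alaei,efgt}. Here we apply it to a virtual sample. A version of the inequality of~\cite{osss} for Poisson processes appears in~\cite{lpy}.

\section{Preliminaries}

We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$, and $a^+$ for $\max\{a,0\}$.

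\medskip\noindent{\bf Matroids.}
Let $\cM$ be a matroid on a set $E$ of $n$ elements, with rank function $r(\cdot)$ and rank $r=r(E)$; see~\cite{oxley} for background. We regard the contraction $\cM/A$ as a matroid on all of $E$, with rank function $X\mapsto r(X\cup A)-r(A)$. The elements spanned by $A$ are its loops.

For $\theta\in[0,1]^E$, let $X=X(\theta)$ contain each $e$ independently with probability $\theta_e$. For $e\ne f$, define
\begin{gather*}
F(\theta)=\EE[r(X)],\qquad P_e(\theta)=\Pr[e\notin\spn(X-e)],\\
I_{ef}(\theta)=\Pr[e\notin\spn(X-e-f)\text{ and }e\in\spn(X-e+f)].
\end{gather*}
The last event says that $e$ and $f$ are parallel non-loops in $\cM/(X-e-f)$. Hence $I_{ef}=I_{fe}$. The function $F$ is multilinear, $P_e$ does not depend on $\theta_e$, and
\begin{equation}\label{eq:basic}
\frac{\partial F}{\partial\theta_e}=P_e,\qquad
\frac{\partial P_e}{\partial\theta_f}=-I_{ef},\qquad
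(1-\theta_f)I_{ef}\le P_e .
\end{equation}

\noindent{\bf I.I.D.\ Matroid Prophet Secretary.}
The algorithm knows $\cM$ and a distribution $\cD$ on $[0,\infty)$ with finite mean. The elements arrive in uniformly random order and reveal independent weights drawn from $\cD$. Each element is accepted or rejected on arrival, and the accepted set must be independent. Let $\ALG$ be the accepted weight and $\OPT$ the maximum weight of an independent set. The algorithm is \emph{$\alpha$-competitive} if $\EE[\ALG]\ge\alpha\EE[\OPT]$. An optimal online algorithm exists by backward induction.

We give each element an \emph{arrival time} $T_e$ and a \emph{quantile} $U_e$, all independent and uniform in $[0,1]$. The weight of $e$ is $w(U_e)$ for a nonincreasing function $w$, so small quantiles are good. The algorithm can simulate the times by sorting $n$ uniform numbers. It can recover the quantiles from the weights, randomizing at atoms. For $x\in[0,1]$, let
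\[
R(x)=\EE\big[r(\{e:U_e\le x\})\big]=F(x,\dots,x),\qquad
N(x)=\EE\big[\,|\{e\text{ accepted}:U_e\le x\}|\,\big].
\]
By~\eqref{eq:basic}, $R$ is concave, and $R(0)=0$. Let $x(v)$ be the probability that a weight exceeds $v$. Since the greedy algorithm finds $\OPT$,
\begin{equation}\label{eq:levels}
\EE[\OPT]=\int_0^\infty R(x(v))\diff v,\qquad
\EE[\ALG]=\int_0^\infty N(x(v))\diff v .
\end{equation}

\noindent{\bf The Hill--Kertz Schedule.}
The constant $\beta\in(0.745,0.746)$ is defined by
\[
\int_0^1\frac{\diff c}{c(1-\ln c)+1/\beta-1}=1 .
\]
Thus the solution of $c'=-(c(1-\ln c)+1/\beta-1)$ with $c(0)=1$ decreases to $c(1)=0$. For $t\in[0,1)$, set
\[
q=-\ln c,\qquad s=\frac1{1+q},\qquad a=\beta c(1+q)+1-\beta,\qquad K=1-\frac{1-\beta}{a}=\frac{\beta c(1+q)}{a}.
\]
Then $c'=-a/\beta$, so $a'=-qa$ and $q'=(1+q)/K$. It follows that
\begin{equation}\label{eq:schedule}
s'=-\frac sK,\qquad K'=-(1-K)q,\qquad s(0)=1,\qquad K(0)=\beta,\qquad\lim_{t\to1}K(t)=0 .
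\end{equation}
For $0<t<1$, both $s(t)$ and $K(t)$ lie in $(0,1)$.

\section{The Paced Sample Framework}\label{sec:framework}

\subsection{Paced Samples and Release Points}

Fix $\bx\in(0,1/3]$. A \emph{state} is a triple $(\cM,s,b)$ consisting of a matroid, a \emph{pace} $s\in(0,1)$, and a vector of \emph{masses} $b\in[1,3/2]^E$. We always write $q=1/s-1$. In the algorithm, $b_e$ will be the conditional density of the arrival of $e$.

\begin{definition}[Paced Sample]
Let $\theta:[0,\bx]\to[0,1]^E$ be the solution of
\begin{equation}\label{eq:ode}
\theta_e'(u)=\frac{b_e\,s}{\max\{s,P_e(\theta(u))\}},\qquad\theta(0)=0 .
\end{equation}
The \emph{paced sample} at quantile $x$ is $X(\theta(x))$, and its expected rank is $G(x)=F(\theta(x))$.
\end{definition}

The right-hand side of~\eqref{eq:ode} is Lipschitz and at most $3/2$. So the solution exists, is unique, and satisfies $\theta_e\le1/2$. We abbreviate $P_e(u)=P_e(\theta(u))$ and $I_{ef}(u)=I_{ef}(\theta(u))$, and we define
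\[
\sigma_e=1-P_e,\qquad
\rho_e=\frac{s}{\max\{s,P_e\}},\qquad
\zeta_e=\rho_eP_e=\min\{s,P_e\},\qquad
J_e=\sum_{f\ne e}b_fI_{ef}.
\]
One may think of $\theta_e'=b_e\rho_e$ as the rate at which $e$ enters the sample, and of $b_e\zeta_e$ as the rate at which it enters the greedy basis of the sample. Let $m_e(x)=b_e\int_0^x\zeta_e(u)\diff u$. By~\eqref{eq:basic},
\begin{equation}\label{eq:derivs}
G(x)=\sum_e m_e(x),\qquad \sigma_e'=\sum_{f\ne e}b_f\rho_fI_{ef}.
\end{equation}
Since $P_e(u)$ is nonincreasing and $s\le\rho_f\le1$, we also have
\begin{equation}\label{eq:chain}
\theta_e(x)P_e(x)\le m_e(x)\le b_esx\le\theta_e(x),\qquad sJ_e\le\sigma_e'\le J_e .
\end{equation}

\begin{definition}[Release Point]
The \emph{release point} $y_e$ is the least $u\in[0,\bx]$ with $P_e(u)\le s$. If there is none, then $y_e=\bx$.
\end{definition}

Before $y_e$, the element keeps the pace, meaning that $\zeta_e=s$. After $y_e$, it is sampled at full rate, so $\rho_e=1$ and $\zeta_e=P_e$. A loop has $y_e=0$. A non-loop has $y_e>0$ and $\sigma_e(y_e)\le1-s$, with equality if $y_e<\bx$.

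System~\eqref{eq:ode} is cooperative: sampling more of one element can only speed up the others. The standard comparison principle for such systems takes the following form.

\begin{lemma}\label{lem:comparison}
Let $\varphi:[0,\bx]\to[0,1]^E$ be Lipschitz with $\varphi(0)=0$. Suppose that, for every $e$ and almost every $u$, we have $\varphi_e'(u)\le b_es/\max\{s,P_e(\varphi(u))\}$. Then $\varphi\le\theta$, and hence $G(x)\ge F(\varphi(x))$ for all $x$.
\end{lemma}
\begin{proof}
Let $D=\sum_e(\varphi_e-\theta_e)^+$. The partial derivatives of $P_e$ lie in $[-1,0]$, so $P_e(\varphi)\ge P_e(\theta)-D$. The map $p\mapsto s/\max\{s,p\}$ is nonincreasing and $(1/s)$-Lipschitz. Therefore $\varphi_e'-\theta_e'\le3D/(2s)$, and $D'\le3nD/(2s)$ almost everywhere. Since $D(0)=0$, Gr\"onwall's inequality gives $D=0$.
\end{proof}

\subsection{Technical Tools for Analyzing Paced Samples}

We use the two-function form of the inequality of~\cite{osss}. Its short proof is recalled in Appendix~\ref{app:osss}.

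\begin{lemma}\label{lem:osss}
Let $\omega$ be a finite vector of independent bits with $\Pr[\omega_i=1]=\pi_i$, and let $g,h$ be $\{0,1\}$-valued functions of $\omega$. Suppose that $g$ is computed by a decision tree that queries bit $i$ with probability $\nu_i$. Then
\[
\Cov(g,h)\le\sum_i\nu_i\pi_i\Pr[\omega_i=0\text{ and flipping bit $i$ changes }h].
\]
\end{lemma}

The next lemma contains the main use of the matroid structure.

\begin{lemma}\label{lem:key}
For every state, every $e\in E$, and all $0\le x\le u\le\bx$,
\[
\sigma_e(x)\,P_e(u)\le s\,x\,J_e(u).
\]
\end{lemma}
\begin{proof}
Take a grid $0=v_0\le\dots\le v_L=x\le v_{L+1}=u$. For $f\in E$ and $1\le j\le L+1$, let $(f,j)$ be an independent bit that equals one with probability
\[
\pi_{f,j}=\frac{\theta_f(v_j)-\theta_f(v_{j-1})}{1-\theta_f(v_{j-1})}.
\]
Let $X_j$ be the set of $f$ such that some bit $(f,i)$ with $i\le j$ equals one. Then $X_j$ is distributed as $X(\theta(v_j))$.

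Let $S$ be either $E$ or $E-e$. Let $g$ and $h$ be the indicators of $e\in\spn(X_L\cap S)$ and $e\in\spn(X_{L+1}\cap S)$, respectively. Since $g\le h$, we have $\Cov(g,h)=\EE[g](1-\EE[h])$.

The following decision tree computes $g$. Start with $B=\emptyset$, and scan the bits $(f,j)$ with $f\in S$ and $j\le L$ in order of increasing $j$. Query $(f,j)$ only if $f\notin\spn(B)$, and add $f$ to $B$ if the bit equals one. A skipped bit cannot change the span, so at the end $\spn(B)=\spn(X_L\cap S)$. Up to an error of the order of the mesh of $v_0,\dots,v_L$, the bit $(f,j)$ is queried with probability $\Pr[f\notin\spn(X_{j-1}\cap S)]$. As the mesh tends to zero, $\sum_j\nu_{f,j}\pi_{f,j}$ therefore tends to
\[
m_f^S=\int_0^x\theta_f'(v)\Pr\big[f\notin\spn\big((X(\theta(v))\cap S)-f\big)\big]\diff v .
\]
The event in Lemma~\ref{lem:osss} for the bit $(f,j)$ is that $f\notin X_{L+1}$ and adding $f$ changes $h$. It does not depend on $j$. Call its probability $\Gamma_f$. We obtain
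\begin{equation}\label{eq:tree}
\EE[g](1-\EE[h])\le\sum_{f\in S}m_f^S\,\Gamma_f .
\end{equation}
Write $\xi=sx$.

\medskip\noindent{\bf Case 1: $S=E$.}
Here $m_f^S=m_f(x)$ and $\EE[g]=\sigma_e(x)+\theta_e(x)P_e(x)$. Moreover,
\[
1-\EE[h]=\Gamma_e=(1-\theta_e(u))P_e(u),\qquad
\Gamma_f=(1-\theta_e(u))(1-\theta_f(u))I_{ef}(u)\quad(f\ne e).
\]
Divide~\eqref{eq:tree} by $1-\theta_e(u)$ and move the term $f=e$ to the left. By~\eqref{eq:chain}, we have $\EE[g]-m_e(x)\ge(1-b_e\xi)\sigma_e(x)$ and $m_f(x)\le b_f\xi$. Since $\theta_f(u)\ge\theta_f(x)$, this gives
\begin{equation}\label{eq:B1}
(1-b_e\xi)\,\sigma_e(x)P_e(u)\le\xi\sum_{f\ne e}b_f(1-\theta_f(x))\,I_{ef}(u).
\end{equation}

\noindent{\bf Case 2: $S=E-e$.}
Here the left side of~\eqref{eq:tree} is $\sigma_e(x)P_e(u)$, and $\Gamma_f=(1-\theta_f(u))I_{ef}(u)$. Setting $\theta_e$ to zero increases $P_f$ by $\theta_eI_{ef}$, so
\[
m_f^S=m_f(x)+\int_0^x\theta_f'(v)\,\theta_e(v)I_{ef}(v)\diff v .
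\]
For $v\le x$, inequalities~\eqref{eq:basic} and~\eqref{eq:chain} give $(1-\theta_f(u))\theta_e(v)I_{ef}(v)\le\theta_e(v)P_e(v)\le b_esv$. Also,
\[
\int_0^xv\,\theta_f'(v)\diff v=x\theta_f(x)-\int_0^x\theta_f(v)\diff v\le x\Big(\theta_f(x)-\frac{b_f\xi}2\Big).
\]
Hence
\begin{equation}\label{eq:B2}
\sigma_e(x)P_e(u)\le\xi\sum_{f\ne e}\Big[b_f(1-\theta_f(x))+b_e\Big(\theta_f(x)-\frac{b_f\xi}{2}\Big)\Big]I_{ef}(u).
\end{equation}

Adding one third of~\eqref{eq:B1} to two thirds of~\eqref{eq:B2} yields
\[
\Big(1-\frac{b_e\xi}3\Big)\sigma_e(x)P_e(u)\le\xi\sum_{f\ne e}\Big[\Big(1-\frac{b_e\xi}3\Big)b_f-\Big(b_f-\frac{2b_e}3\Big)\theta_f(x)\Big]I_{ef}(u).
\]
Since $b_f\ge1\ge2b_e/3$, the subtracted term is nonnegative and can be dropped. Dividing by $1-b_e\xi/3>0$ completes the proof.
\end{proof}

Suppose that $y_e<\bx$ and $e$ is not a loop. Taking $x=y_e$ in Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:tail}
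qP_e(u)\le y_eJ_e(u)\qquad\text{for }u\ge y_e .
\end{equation}
Together with $\sigma_e'\ge sJ_e$ and $y_e\le1$, this shows that $\sigma_e'\ge(1-s)P_e$ after $y_e$. Therefore,
\begin{equation}\label{eq:decay}
P_e(u)\le s\exp\big(-(1-s)(u-y_e)\big)\qquad\text{for }u>y_e,
\end{equation}
which also holds for loops. We can now describe how $G$ responds to changes of the state.

\begin{lemma}\label{lem:changes}
For every state $(\cM,s,b)$ and every $x\in[0,\bx]$, the following hold.
\begin{enumerate}[label=\normalfont(\roman*),itemsep=0pt]
\item\label{it:start} $G(x)\ge sR(x)$.
\item\label{it:contract} If $e$ is not a loop and $G^{/e}$ belongs to the state $(\cM/\{e\},s,b)$, then
\[
G^{/e}(x)\ge G(x)-\sigma_e(x)-\theta_e(x)P_e(x).
\]
\item\label{it:params} Let $\tilde s=(1-\eta)s$ with $0\le\eta\le1/2$, and let $\tilde b_e=(1+\gamma_e)b_e\le3/2$ with $\gamma_e\ge0$. If $\tilde G$ belongs to the state $(\cM,\tilde s,\tilde b)$, then
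\[
\tilde G(x)\ge G(x)+\sum_e\gamma_e\theta_e(x)P_e(x)-\eta\sum_eb_e\min\{x,y_e\}\zeta_e(x)-O\Big(\eta^2+\sum_e\gamma_e^2\Big).
\]
The implied constant depends only on $n$ and on a compact subinterval of $(0,1)$ containing $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:start}. By~\eqref{eq:chain} and concavity, $G(x)\ge R(sx)\ge sR(x)$.

\medskip\noindent\ref{it:contract}. Contraction can only decrease each function $P_f$. So the path $\theta$ satisfies the hypothesis of Lemma~\ref{lem:comparison} for the contracted state. Contracting $e$ lowers the rank of $X(\theta(x))$ by one if this set spans $e$, and does not change it otherwise. The set spans $e$ with probability $\sigma_e(x)+\theta_e(x)P_e(x)$.

\medskip\noindent\ref{it:params}. We slow the whole path down, and then restore the speed of the released elements. Write $\tilde u=(1-\eta)u$ and $\tilde y_e=y_e+2\eta/(1-s)$, and let
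\[
\varphi_e(u)=(1+\gamma_e)\big[\theta_e(\tilde u)+\eta b_e(\tilde u-\tilde y_e)^+\big].
\]
Then $\varphi(u)\ge\theta(\tilde u)$ and $\varphi_e'\le\tilde b_e$. Thus $\varphi$ stays in $[0,1]^E$, and $P_e(\varphi(u))\le P_e(\tilde u)$. If $\tilde u<\tilde y_e$, then
\[
\varphi_e'(u)=\frac{\tilde b_e\tilde s}{\max\{s,P_e(\tilde u)\}}\le\frac{\tilde b_e\tilde s}{\max\{\tilde s,P_e(\varphi(u))\}}.
\]
If $\tilde u>\tilde y_e$, then~\eqref{eq:decay} gives $P_e(\varphi(u))\le s\exp(-2\eta)\le\tilde s$, so the new state allows the speed $\tilde b_e$. Lemma~\ref{lem:comparison} now gives $\tilde G(x)\ge F(\varphi(x))$.

Since $\theta'$ is Lipschitz,
\[
\varphi_e(x)-\theta_e(x)=\gamma_e\theta_e(x)-\eta b_e\big(x\rho_e(x)-(x-y_e)^+\big)+O(\eta^2+\gamma_e^2).
\]
We have $x\rho_e(x)-(x-y_e)^+=\min\{x,y_e\}\rho_e(x)$, because $\rho_e=1$ after $y_e$. The claim follows by expanding $F$ at $\theta(x)$, using~\eqref{eq:basic}.
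\end{proof}

\subsection{Thresholds via Paced Samples}

Our algorithm accepts $e$ if its quantile is at most a threshold. The threshold is the release point, increased to compensate for any slow decay of $P_e$ afterwards.

\begin{definition}[Thresholds of a State]\label{def:thresholds}
For $u\in(y_e,\bx]$, let $\delta_e(u)=\big(qP_e(u)-y_e\sigma_e'(u)\big)^+$. The \emph{threshold} of $e$ is
\[
z_e=y_e+\int_{y_e}^{\bx}\delta_e(u)\diff u .
\]
\end{definition}

We have $\delta_e\le qs<1$. Hence $z_e\le\bx$, and
\begin{equation}\label{eq:extra}
\min\{x,z_e\}-y_e\ge\int_{y_e}^x\delta_e(u)\diff u\qquad\text{for }y_e\le x\le\bx .
\end{equation}
Loops have $z_e=0$. In the next lemma, the left side will be the rate at which the algorithm gains elements of quantile at most $x$. The right side will bound the rate at which the potential drops.

\begin{lemma}\label{lem:balance}
For every state, every $K\in[0,1]$, and every $x\in[0,\bx]$,
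\[
\sum_eb_e\min\{x,z_e\}\ \ge\ \sum_eb_e\big[Kz_e\sigma_e(x)+\min\{x,y_e\}\zeta_e(x)\big]+(1-K)\,q\,G(x).
\]
\end{lemma}
\begin{proof}
Both sides are affine in $K$, so it suffices to treat $K=0$ and $K=1$. Loops contribute nothing to either side, and $I_{ef}=0$ if $e$ or $f$ is a loop. We therefore consider only non-loops.

\medskip\noindent{\bf Case 1: $K=0$.}
By~\eqref{eq:derivs}, it suffices to show, for each $e$, that
\[
\min\{x,z_e\}-\min\{x,y_e\}\zeta_e(x)-q\int_0^x\zeta_e(u)\diff u\ge0 .
\]
If $x\le y_e$, the expression is $x-sx-qsx=0$. If $x>y_e$, then $P_e(y_e)=s$, and the expression equals
\[
\min\{x,z_e\}-y_e+\int_{y_e}^x\big(y_e\sigma_e'(u)-qP_e(u)\big)\diff u .
\]
The integrand is at least $-\delta_e(u)$, so this is nonnegative by~\eqref{eq:extra}.

\medskip\noindent{\bf Case 2: $K=1$.}
We must show that $\sum_eb_eB_e\ge0$, where
\[
B_e=\min\{x,z_e\}-z_e\sigma_e(x)-\min\{x,y_e\}\zeta_e(x).
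\]
For $u\in(x,\bx)$, define
\[
C_e(u)=\begin{cases}
x\sigma_e'(u)-\sigma_e(x)&\text{if }u\le y_e,\\
-\delta_e(u)\sigma_e(x)&\text{if }u>y_e.
\end{cases}
\]
We first check that $B_e\ge\int_x^{\bx}C_e(u)\diff u$. If $x\le y_e$, then $\sigma_e(y_e)\le1-s$ gives
\[
B_e=(1-s)x-z_e\sigma_e(x)\ge x\sigma_e(y_e)-y_e\sigma_e(x)-(z_e-y_e)\sigma_e(x)=\int_x^{\bx}C_e(u)\diff u .
\]
If $x>y_e$, then~\eqref{eq:extra} and $\sigma_e(x)\le1$ give
\[
B_e=\min\{x,z_e\}-y_e-(z_e-y_e)\sigma_e(x)\ge-\sigma_e(x)\int_x^{\bx}\delta_e(u)\diff u=\int_x^{\bx}C_e(u)\diff u .
\]

Next we claim that
\begin{equation}\label{eq:transfer}
C_e(u)\ge x\big(\sigma_e'(u)-\rho_e(u)J_e(u)\big).
\end{equation}
For $u\le y_e$, we have $\rho_e(u)=s/P_e(u)$, and~\eqref{eq:transfer} is exactly Lemma~\ref{lem:key}. For $u>y_e$, we have $\rho_e(u)=1$, so we need
\[
\delta_e(u)\sigma_e(x)\le x\big(J_e(u)-\sigma_e'(u)\big).
\]
The right side is nonnegative by~\eqref{eq:chain}, so we may assume that $\delta_e(u)=qP_e(u)-y_e\sigma_e'(u)$. If $y_e\sigma_e(x)\le x$, the inequality follows because~\eqref{eq:tail} gives $\delta_e(u)\le y_e(J_e(u)-\sigma_e'(u))$. If $y_e\sigma_e(x)>x$, then Lemma~\ref{lem:key} gives
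\[
\delta_e(u)\sigma_e(x)\le qsxJ_e(u)-y_e\sigma_e(x)\sigma_e'(u)\le xJ_e(u)-x\sigma_e'(u).
\]
This proves~\eqref{eq:transfer}.

Finally, by~\eqref{eq:derivs} and the symmetry $I_{ef}=I_{fe}$, at every $u$ we have
\[
\sum_eb_e(\sigma_e'-\rho_eJ_e)=\sum_e\sum_{f\ne e}b_eb_f(\rho_f-\rho_e)I_{ef}=0 .
\]
Thus $\sum_eb_eC_e(u)\ge0$, and integrating over $u$ finishes the proof.
\end{proof}

\section{The Top Quantiles}\label{sec:top}

In this section, we turn the thresholds into an online algorithm and prove the following result.

\begin{theorem}\label{thm:top}
Let $\cM$ be a matroid, $0<\bx\le1/3$, and $\eps>0$. There is an online algorithm, depending only on $\cM$, $\bx$, and $\eps$, that ignores all elements of quantile larger than $\bx$ and satisfies
\[
N(x)\ge\beta R(x)-\eps\qquad\text{for all }x\in[0,\bx].
\]
\end{theorem}

Fix $0<t_0<t_1<1$, and divide $[t_0,t_1)$ into \emph{phases} of equal length $\Delta$. The pace $s(t)$ follows the schedule~\eqref{eq:schedule}.

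\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Initialize $A\gets\emptyset$ and $b_e\gets1$ for all $e$. Reject all elements that arrive outside $[t_0,t_1)$.
\For{each phase $[t,t+\Delta)$, in order}
\State Compute the thresholds $z_e$ of the state $(\cM/A,s(t),b)$.
\State Add to $A$ the first element $e$ of the phase with $U_e<z_e$, if any. Reject the others.
\State Let $\ell$ be the time from $t$ to this acceptance, or $\ell=\Delta$ if there was none.
\State Update $1/b_e\gets1/b_e-z_e\ell$ for all $e$.
\EndFor
\State Return $A$.
\end{algorithmic}
\caption{\textsc{Paced-Threshold Algorithm}}\label{alg:paced}
\end{algorithm}

Elements spanned by $A$ have threshold zero, so $A$ is independent. The total decrease of $1/b_e$ is at most $\bx\le1/3$. Hence $b_e\in[1,3/2]$, as the definition of a state requires.

The algorithm does not remember rejected elements. Its \emph{record} is the list of accepted elements, with their times and quantiles. The record determines all thresholds used so far and all durations $\ell$. Let $D_e$ be the union of the rectangles $[t,t+\ell)\times[0,z_e)$ over the completed phases. Its area is $1-1/b_e$.

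\begin{lemma}\label{lem:posterior}
At the start of a phase, conditioned on the record, the pairs $(T_e,U_e)$ with $e\notin A$ are independent and uniform on the sets $[0,1]^2\setminus D_e$.
\end{lemma}
\begin{proof}
Ignore ties, which have probability zero. A given feasible record is produced exactly when the listed elements have the listed coordinates and every other element $e$ has $(T_e,U_e)\notin D_e$. This is a separate condition on each element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Fix $x\in[0,\bx]$. At each phase boundary $t$, define
\[
Y_t=|\{e\in A:U_e\le x\}|+K(t)\,G_t(x),
\]
where $G_t$ belongs to the state $(\cM/A,s(t),b)$. We show that $Y_t$ loses at most $O(\Delta^2)$ per phase in expectation. All implied constants depend only on $n$, $t_0$, and $t_1$.

Condition on the record at time $t$. Quantities without a time index refer to the state at that time. The rectangles of the new phase are disjoint from the sets $D_e$. By Lemma~\ref{lem:posterior}, element $e$ is therefore accepted in this phase with probability $b_ez_e\Delta+O(\Delta^2)$. It is accepted with quantile at most $x$ with probability $b_e\min\{x,z_e\}\Delta+O(\Delta^2)$.

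By~\eqref{eq:schedule}, the pace is multiplied by $1-\eta$, where $\eta=\Delta/K+O(\Delta^2)$. If nothing is accepted, then $b_e$ is multiplied by $1+\gamma_e$, where $\gamma_e=b_ez_e\Delta+O(\Delta^2)$. Lemma~\ref{lem:changes}\ref{it:params} then gives
\[
G_{t+\Delta}(x)\ge G(x)+\Delta\sum_eb_ez_e\theta_e(x)P_e(x)-\frac\Delta K\sum_eb_e\min\{x,y_e\}\zeta_e(x)-O(\Delta^2).
\]
If $e$ is accepted, the masses grow by $O(\Delta)$. Parts~\ref{it:contract} and~\ref{it:params} of the same lemma then give
\[
G_{t+\Delta}(x)\ge G(x)-\sigma_e(x)-\theta_e(x)P_e(x)-O(\Delta).
\]
When we average over these outcomes, the terms $\theta_e(x)P_e(x)$ cancel. Using $K'=-(1-K)q$, the conditional expectation of $Y_{t+\Delta}-Y_t$ is at least
\[
\Delta\Big(\sum_eb_e\big[\min\{x,z_e\}-Kz_e\sigma_e(x)-\min\{x,y_e\}\zeta_e(x)\big]-(1-K)qG(x)\Big)-O(\Delta^2).
\]
The expression in parentheses is nonnegative by Lemma~\ref{lem:balance}.

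Summing over the phases gives $\EE[Y_{t_1}]\ge Y_{t_0}-O(\Delta)$. By Lemma~\ref{lem:changes}\ref{it:start} and $G_{t_1}(x)\le r$,
\[
N(x)\ge K(t_0)s(t_0)R(x)-K(t_1)\,r-O(\Delta),
\]
uniformly in $x$. By~\eqref{eq:schedule}, $K(t_0)s(t_0)\to\beta$ as $t_0\to0$, and $K(t_1)\to0$ as $t_1\to1$. Choosing $t_0$ and $t_1$ first, and then $\Delta$, proves the theorem.
\end{proof}

\section{Tight Prophet Inequalities}\label{sec:prophet}

In the \emph{Poisson model}, copies of each element $e$ arrive during $[0,1]$ according to independent Poisson processes with known finite rates $\mu_e$. Copies of the same element are parallel, and each copy has an independent weight drawn from $\cD$. The benchmark is the best independent set of arrived copies.

\begin{theorem}\label{thm:main}
Let $\cM$ be a matroid and $\cD$ a distribution with finite mean.
\begin{enumerate}[label=\normalfont(\roman*),itemsep=0pt]
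\item\label{it:sparse} If a weight is zero with probability at least $2/3$, there is a $\beta$-competitive algorithm.
\item\label{it:dense} If $\cM$ has eleven disjoint bases, there is a $\beta$-competitive algorithm.
\item\label{it:poisson} In the Poisson model, there is a $(\beta-\eps)$-competitive algorithm for all rates and all $\eps>0$.
\item\label{it:tight} None of these statements holds with a constant larger than $\beta$.
\end{enumerate}
\end{theorem}

We will use the following consequence of~\eqref{eq:levels} and Fatou's lemma. Suppose that, for every $\eps>0$, some algorithm satisfies $N(x(v))\ge\beta R(x(v))-\eps$ for all $v\ge0$. Then the lower limit of the expected values of these algorithms, as $\eps\to0$, is at least $\beta\EE[\OPT]$. In particular, the optimal online algorithm is $\beta$-competitive.

\subsection{Random Order: Proof of Theorem~\ref{thm:main}\ref{it:sparse} and~\ref{it:dense}}

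In part~\ref{it:sparse}, we have $x(v)\le1/3$ for all $v\ge0$, so Theorem~\ref{thm:top} with $\bx=1/3$ suffices.

For part~\ref{it:dense}, we run Algorithm~\ref{alg:paced} with $\bx=1/3$ and add a \emph{completion rule}. When the algorithm rejects $e$, we accept $e$ anyway if it is not spanned by the elements accepted so far together with the elements yet to arrive. Algorithm~\ref{alg:paced} is not told about these acceptances.

Each element accepted by completion is a coloop of the final set. Since $A$ is independent, so is the final set. The accepted elements and those yet to arrive always span $E$, so the final set is a basis.

When $e$ arrives, neither the completion test nor the threshold $z\le1/3$ in force depends on $U_e$. Given that $e$ is accepted by completion, its quantile is thus uniform on $[z,1]$. For $x>1/3$, this quantile is at most $x$ with probability at least $\lambda=(3x-1)/2$. Completion accepts $r-|A|$ elements, and all elements of $A$ have quantile at most $1/3$. The combined algorithm therefore satisfies
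\begin{equation}\label{eq:completion}
N(x)\ge(1-\lambda)\EE|A|+\lambda r\ge(1-\lambda)\beta R(1/3)+\lambda r-\eps\qquad\text{for }x>1/3 .
\end{equation}
Since $R(1/3)\le r$, this is at least $\beta R(1/3)+\lambda(1-\beta)r-\eps$. By concavity, $R(x)\le R(1/3)+\frac23\lambda R'(1/3)$. It remains to show that
\[
\tfrac23R'(1/3)\le\frac{1-\beta}{\beta}\,r .
\]

Keep each element with probability $1/4$, and reveal the eleven bases one at a time. Suppose that the elements kept from the earlier bases have rank $r-d$. The next basis contains $d$ elements that are independent modulo their span, so the expected deficiency after this basis is at most $3d/4$. Hence $r-R(1/4)\le(3/4)^{11}r$. By concavity,
\[
\tfrac23R'(1/3)\le8\big(R(1/3)-R(1/4)\big)\le8\,(3/4)^{11}r<0.34\,r<\frac{1-\beta}{\beta}\,r
\]
whenever $r>0$, and the case $r=0$ is trivial. Thus $N(x)\ge\beta R(x)-\eps$ for all $x\in[0,1]$.\qed

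\subsection{Poisson Arrivals: Proof of Theorem~\ref{thm:main}\ref{it:poisson}}

For an integer $L\ge3$, form a finite instance by replacing each $e$ with $\lceil L\mu_e\rceil$ parallel elements. Call an element \emph{active} if its quantile $U$ is at most $1/L$. Give it the weight $w(LU)$ in that case, and zero otherwise. By Theorem~\ref{thm:top} with $\bx=1/L$, some algorithm ignores the inactive elements and earns at least $\beta$ times the expected optimum of this instance, minus $1/L$.

We run this algorithm in the Poisson model. Each arriving copy of $e$ is presented as a uniformly random unused element among those replacing $e$, with its quantile divided by $L$. If no such element is left, we reject the copy.

The number of active elements replacing $e$ is binomial, and it converges in total variation to a Poisson variable of mean $\mu_e$. Given these numbers, the times and weights are independent and have the same laws in both models. We can therefore couple the two inputs so that they agree except on an event of probability $o(1)$ that is determined by the counts. The counts have bounded second moments and $\cD$ has finite mean, so the expected total weight on this event is $o(1)$. Both the algorithm's value and the benchmark thus differ by $o(1)$ between the two models. Letting $L\to\infty$ proves the claim.\qed

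\subsection{Upper Bound: Proof of Theorem~\ref{thm:main}\ref{it:tight}}

We use the following result of Hill and Kertz~\cite{hill-kertz} and Kertz~\cite{kertz}. For every $\eps>0$ and all large $n$, there is a distribution with finite positive mean such that no stopping rule for $n$ independent draws earns more than $\beta+\eps$ times their expected maximum. This is an instance on a rank-one matroid with $n$ disjoint bases, which settles the claim for part~\ref{it:dense}.

Now set to zero all weights of quantile larger than $1/3$. This does not increase the online value. By~\eqref{eq:levels} with $R(x)=1-(1-x)^n$, it retains at least a fraction $1-(2/3)^n$ of the expected maximum. This settles the claim for part~\ref{it:sparse}.

For part~\ref{it:poisson}, let $x(v)\le1/3$ be the tail function of the truncated distribution. Take one element, with copies of weight larger than $v$ arriving at rate $-n\ln(1-x(v))$. The largest weights in $n$ equal subintervals of $[0,1]$ are independent draws from the truncated distribution. Even an algorithm that sees each subinterval all at once faces the same stopping problem as before.\qed

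\subsection{The Remaining Case}\label{sec:remaining}

For an arbitrary matroid, Algorithm~\ref{alg:paced} with completion satisfies $N(x)\ge\beta R(x)-\eps$ whenever $x\le1/3$ or $x\ge3/4$. For the second range, substitute $R(1/3)\ge R(x)/(3x)$ and $r\ge R(x)$ into~\eqref{eq:completion}. It then suffices that $\frac32(1-x)(1-\beta/(3x))\le1-\beta$. This holds at $x=3/4$, and the left side decreases afterwards.

We do not prove the guarantee for quantiles between $1/3$ and $3/4$ in matroids with fewer than eleven disjoint bases. The obstacle is the last step of Lemma~\ref{lem:key}, which needs all masses to be within a factor $3/2$ of each other. Larger thresholds can make the masses more unequal.

\appendix
\section{The Decision-Tree Inequality}\label{app:osss}

For completeness, we recall the hybrid argument of~\cite{osss}.

\begin{proof}[Proof of Lemma~\ref{lem:osss}]
Let $\omega'$ be an independent copy of $\omega$, and let $i_1,\dots,i_d$ be the distinct bits queried on input $\omega$, in order. For $0\le j\le d$, let $\omega^j$ agree with $\omega$ on $i_{j+1},\dots,i_d$ and with $\omega'$ elsewhere. Then $\omega^d=\omega'$. The vector $\omega^0$ arises from $\omega$ by resampling the unqueried bits, so it has the law of $\omega$, and $g(\omega^0)=g(\omega)$. Therefore,
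\[
2\Cov(g,h)=\Pr[g(\omega)\ne h(\omega')]-\Pr[g(\omega^0)\ne h(\omega^0)]\le\Pr[h(\omega^0)\ne h(\omega^d)].
\]

Condition on the first $j-1$ answers, and suppose that they lead to a further query $i_j=i$. The vector $\omega^{j-1}$ takes the answered bits from $\omega'$. On the other bits, it arises from $\omega$ by resampling those that the tree never queries. So its conditional law is still the unconditional law of $\omega$. The vector $\omega^j$ is obtained from it by replacing bit $i$ with the independent bit $\omega_i'$. The conditional probability that $h(\omega^{j-1})\ne h(\omega^j)$ is thus
\[
2\pi_i\Pr[\omega_i=0\text{ and flipping bit $i$ changes }h].
\]
A union bound over $j$, together with $\sum_j\Pr[i_j=i]=\nu_i$, proves the lemma.
\end{proof}

\end{document}
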